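\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,microtype}
\title[The elemental Erd\H{o}s--Kac theorem]{A short proof of the elemental\\ Erd\H{o}s--Kac theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fM}{\mathfrak{M}}

\begin{document}

\begin{abstract}
Let $\nu(\alpha)$ count the irreducible divisors, up to associates, of an integer $\alpha$ in a fixed number field. Pollack proved that $\nu(\alpha)$ obeys a Gaussian law, with mean of order $(\log\log|N(\alpha)|)^{D}$, where $D$ is the Davenport constant of the class group. We give a short proof. Its main step evaluates a Laplace transform at nonnegative arguments, where it is a divisor sum with no cancellation. The proof uses no sieve, no moment computations, no truncation of the set of primes, and no error term in the count of ideals.
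\end{abstract}
\maketitle

\section{Introduction}

Erd\H{o}s and Kac \cite{EK40} discovered that the number $\omega(n)$ of primes dividing a random integer $n\le x$ is approximately Gaussian, with mean and variance $\log\log x$. Their theorem has been carried over to the prime ideals of a number field by de Kroon \cite{Kro66} and Liu \cite{Liu04}. Pollack \cite{Pol17} found a version for irreducible \emph{elements}, in which the failure of unique factorization changes the order of magnitude of both the mean and the variance.

Let $K$ be a number field and $\Z_K$ its ring of integers. For $0\ne\alpha\in\Z_K$, write $\nu(\alpha)$ for the number of associate classes of irreducibles dividing $\alpha$. We abbreviate $\log\log x$ to $\log_2x$. The purpose of this note is to give a simple proof of Pollack's theorem.\footnote{The statement in the arXiv version of \cite{Pol17} has $\lambda>0$ and omits the factor $1/\sqrt{2\pi}$. We use the normalization of the abstract of that paper and allow all real $\lambda$.}

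\begin{thm}\label{thm:main}
There are constants $A,B>0$ and an integer $D\ge1$, determined by the isomorphism type of the class group of $K$, such that for every real $\lambda$,
\begin{multline*}
\lim_{x\to\infty}\frac{\#\{(\alpha): 0<|N(\alpha)|\le x,\ \nu(\alpha)\le A(\log_2x)^D+\lambda B(\log_2x)^{D-1/2}\}}{\#\{(\alpha):0<|N(\alpha)|\le x\}}\\
=\frac1{\sqrt{2\pi}}\int_{-\infty}^{\lambda}e^{-u^2/2}\,\mathrm{d}u.
\end{multline*}
\end{thm}

Here $D$ is the Davenport constant of the class group. The values of $A$ and $B$ appear in \eqref{eq:AB} and agree with those in \cite{Pol17}.

Pollack's proof has two stages. He first approximates $\nu$ by an additive function, outside an exceptional set that is controlled by a variance estimate and a bound for repeated prime factors. He then finds all the moments of that function by the method of Granville and Soundararajan \cite{GS07}. We keep this division into two stages. For the first, an observation of Pollack and Troupe \cite[\S4.2]{PT16}, made in their study of the maximal order of $\nu$, gives an approximation that holds for every $\alpha$. This makes the two auxiliary estimates unnecessary.

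The main simplification is in the second stage, and it can be seen already when $K=\Q$. The usual elementary arguments discard the large primes and then treat the small ones by a sieve \cite{EK40}, by moments \cite{Bil69,GS07}, or by Stein's method \cite{Har09}. The analytic arguments of R\'enyi--Tur\'an \cite{RT58} and Delange \cite{Del59} rest on an asymptotic formula for $\sum_{n\le x}z^{\omega(n)}$ with $z$ complex. We use the same generating function, but only for real $z=1+w$ with $w\ge0$ and $w\to0$. Then
\[
\frac1x\sum_{n\le x}(1+w)^{\omega(n)}=\sum_{d\text{ squarefree}}w^{\omega(d)}\frac{\lfloor x/d\rfloor}{x}\sim\prod_{p\le x}\Big(1+\frac wp\Big).
\]
The reason is that the terms in the expansion of the product are nonnegative, and those with $d\le\sqrt x$ carry almost all of the mass. This determines the limiting Laplace transform on a half-line, which is enough to identify the Gaussian.

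The ingredients are not new. The divisor identity is classical, the bound \eqref{eq:logweight} below is a standard device in sieve theory, and the sufficiency of a half-line is a case of a theorem of Mukherjea, Rao, and Suen \cite{MRS06}. We are not aware of an earlier proof of an Erd\H{o}s--Kac theorem that combines them in this way. The separate result of \cite{Pol17} on $\nu$ in residue classes is not considered here.

\section{Classical input}

Let $\Cc_1,\dots,\Cc_h$ be the ideal classes of $K$, with $\Cc_1$ the principal class. All ideals are nonzero and integral, $\fp$ always denotes a prime ideal, and $[\fd]$ is the class of $\fd$. We write $\omega_i(\fa)$ for the number of distinct primes of $\Cc_i$ dividing $\fa$, and $\omega(\fa)$ for $\sum_i\omega_i(\fa)$. Implied constants are allowed to depend on $K$.

We quote two facts about ideal classes. The first is due to Dedekind; see \cite[Chapter 6]{Mar77}.

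\begin{lem}\label{lem:dedekind}
Let $I(y;\Cc)$ be the number of ideals in the class $\Cc$ of norm at most $y$. There is a constant $c>0$, the same for all $\Cc$, such that $I(y;\Cc)\sim cy$ as $y\to\infty$.
\end{lem}

The second is the analogue of Mertens' theorem. It is contained in Landau's prime ideal theorem for classes \cite[Satz LXXXV]{Lan18}, by partial summation, though it needs much less (see \S\ref{sec:input}).

\begin{lem}\label{lem:mertens}
For every class $\Cc$ and $x\ge3$,
\[ \sum_{\fp\in\Cc,\ N\fp\le x}\frac1{N\fp}=\frac1h\log_2x+O(1). \]
\end{lem}

Above a rational prime $p$ there are at most $[K:\Q]$ prime ideals, each with norm between $p$ and $p^{[K:\Q]}$. Hence the elementary bound $\sum_{p\le x}(\log p)/p\ll\log x$ and the convergence of $\sum_p p^{-2}$ give
\begin{equation}\label{eq:cheb}
\sum_{N\fp\le x}\frac{\log N\fp}{N\fp}\ll\log x\qquad\text{and}\qquad\sum_{\fp}\frac1{(N\fp)^2}<\infty.
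\end{equation}

\section{Reduction to an additive function}

\subsection{A polynomial approximation to $\nu$}
The \emph{type} of an ideal is the vector $\tau=(\tau_1,\dots,\tau_h)$, where $\tau_i$ counts its prime factors from $\Cc_i$ with multiplicity. The \emph{length} of $\tau$ is $\sum_i\tau_i$. Call a nonzero vector $\tau$ of nonnegative integers \emph{minimal} if $\Cc_1^{\tau_1}\cdots\Cc_h^{\tau_h}$ is trivial and no nonempty proper subproduct is trivial. An ideal is generated by an irreducible exactly when its type is minimal.

Any $h$ classes have a nonempty trivial subproduct, by the pigeonhole principle applied to their partial products. So minimal vectors have length at most $h$. Their greatest length is the Davenport constant $D$. Let $\mathcal T$ be the set of minimal vectors of length $D$, and put, as in \cite{PT16},
\[ P(X_1,\dots,X_h)=\sum_{\tau\in\mathcal T}\prod_{i=1}^h\frac{X_i^{\tau_i}}{\tau_i!}. \]
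This is a nonzero form of degree $D$ with nonnegative coefficients. Up to the order of the variables, it depends only on the class group.

\begin{lem}\label{lem:poly}
For every principal ideal $\fa=(\alpha)$,
\[ \nu(\alpha)=P(\omega_1(\fa),\dots,\omega_h(\fa))+O\big((1+\omega(\fa))^{D-1}\big). \]
\end{lem}

\begin{proof}
We must count the divisors of $\fa$ of minimal type. One with fewer than $D$ distinct prime factors is specified by at most $D-1$ of the primes dividing $\fa$, together with an exponent at most $D$ for each. There are $O((1+\omega(\fa))^{D-1})$ of these. The others are products of $D$ distinct primes, and their number is exactly
\[ \sum_{\tau\in\mathcal T}\prod_{i=1}^h\binom{\omega_i(\fa)}{\tau_i}. \]
As a polynomial in the $\omega_i(\fa)$, this is $P$ plus terms of degree less than $D$.
\end{proof}

\subsection{Linearization}
From now on $x$ is large, and $\fa=(\alpha)$ is chosen uniformly at random from the principal ideals of norm at most $x$. Probability and expectation are written $\Pr$ and $\E$. Set
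\[ L=\frac1h\log_2x,\qquad Z_i=\frac{\omega_i(\fa)-L}{\sqrt L}\quad(1\le i\le h). \]
The following is the additive theorem of \cite{Pol17}. Our proof of it occupies \S\ref{sec:proof}.

\begin{thm}\label{thm:additive}
Fix $\kappa_1,\dots,\kappa_h\ge0$, not all zero. As $x\to\infty$, the sum $\sum_i\kappa_iZ_i$ converges in law to a Gaussian with mean $0$ and variance $\sum_i\kappa_i^2$.
\end{thm}

\begin{proof}[Deduction of Theorem \ref{thm:main}]
Let $\mathbf 1=(1,\dots,1)$ and take $\kappa_i=(\partial P/\partial X_i)(\mathbf 1)$. These numbers are nonnegative and not all zero. Put $R=1+\sum_i|Z_i|$. Since $\omega_i(\fa)=L(1+Z_i/\sqrt L)$, we have $1+\omega(\fa)\ll LR$. Lemma \ref{lem:poly}, the homogeneity of $P$, and Taylor expansion of $P$ about $\mathbf 1$ now give
\[ \frac{\nu(\alpha)-P(\mathbf 1)L^D}{L^{D-1/2}}=\sum_{i=1}^h\kappa_iZ_i+O\Big(\frac{R^D}{\sqrt L}\Big). \]
By Theorem \ref{thm:additive}, each $Z_i$ converges in law. Thus $R$ is bounded in probability, and the error term tends to $0$ in probability. By Theorem \ref{thm:additive} again, the left side converges in law to a Gaussian with mean $0$ and variance $\sum_i\kappa_i^2$. This is Theorem \ref{thm:main}, with
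\begin{equation}\label{eq:AB}
A=\frac{P(\mathbf 1)}{h^D},\qquad B=\frac1{h^{D-1/2}}\Big(\sum_{i=1}^h\kappa_i^2\Big)^{1/2}.
\end{equation}
Both constants are positive and depend only on the class group.
\end{proof}

\begin{example}
When $h=2$, as for $\Z[\sqrt{-5}]$, the minimal vectors are $(1,0)$ and $(0,2)$. So $D=2$ and $P=X_2^2/2$, which gives $A=1/8$ and $B=1/(2\sqrt2)$.
\end{example}

\section{Proof of Theorem \ref{thm:additive}}\label{sec:proof}

We need one arithmetic estimate and one fact from probability.

\begin{prop}\label{prop:laplace}
Fix $t_1,\dots,t_h\ge0$. As $x\to\infty$,
\[ \E\exp\Big(\sum_it_iZ_i\Big)\to\exp\Big(\frac12\sum_it_i^2\Big). \]
\end{prop}

\begin{lem}[cf.\ \cite{MRS06}]\label{lem:onesided}
Let $Y_1,Y_2,\dots$ be real random variables, each taking finitely many values. If $\E e^{sY_n}\to e^{s^2/2}$ for every $s>0$, then $Y_n$ converges in law to a standard Gaussian.
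\end{lem}

To obtain Theorem \ref{thm:additive}, scale the $\kappa_i$ so that $\sum_i\kappa_i^2=1$. Proposition \ref{prop:laplace} with $t_i=s\kappa_i$ shows that Lemma \ref{lem:onesided} applies to $\sum_i\kappa_iZ_i$ along any sequence of values of $x$ tending to infinity.

\begin{proof}[Proof of Lemma \ref{lem:onesided}]
We reduce, by the usual exponential tilting, to the continuity theorem of Curtiss \cite{Cur42}: if the moment generating functions of probability measures $\mu_n$ are finite and converge to that of a probability measure $\mu$ on an open interval containing $0$, then $\mu_n\to\mu$ weakly.

Let $\mu_n$ be the law of $Y_n$, reweighted by the density $e^u/\E e^{Y_n}$. For $|s|<1$,
\[ \int e^{su}\,\mathrm{d}\mu_n(u)=\frac{\E e^{(1+s)Y_n}}{\E e^{Y_n}}\to e^{s+s^2/2}. \]
So $\mu_n$ tends to the Gaussian with mean $1$ and variance $1$. For every continuous $\varphi$ of compact support, it follows that
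\[ \E\varphi(Y_n)=\E e^{Y_n}\int\varphi(u)e^{-u}\,\mathrm{d}\mu_n(u)\to\frac1{\sqrt{2\pi}}\int\varphi(u)\,e^{\frac12-u-\frac12(u-1)^2}\,\mathrm{d}u. \]
The last exponent equals $-u^2/2$. As the limit is a probability measure, this proves convergence in law.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:laplace}]
Implied constants may now depend on the $t_i$ as well. For $\fp\in\Cc_i$, put $w(\fp)=w_i=e^{t_i/\sqrt L}-1$, so that $0\le w(\fp)\ll L^{-1/2}$. Let $\fM$ be the product of all prime ideals of norm at most $x$, and for $\fd\mid\fM$ put $w(\fd)=\prod_{\fp\mid\fd}w(\fp)$. Expanding the product below, we find that
\begin{equation}\label{eq:expand}
\E\exp\Big(\sum_i\frac{t_i\,\omega_i(\fa)}{\sqrt L}\Big)=\E\prod_{\fp\mid\fa}(1+w(\fp))=\sum_{\fd\mid\fM}w(\fd)\Pr(\fd\mid\fa).
\end{equation}
We compare this with
\[ Q:=\sum_{\fd\mid\fM}\frac{w(\fd)}{N\fd}=\prod_{N\fp\le x}\Big(1+\frac{w(\fp)}{N\fp}\Big). \]

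The principal multiples of $\fd$ are the ideals $\fd\fb$ with $\fb\in[\fd]^{-1}$. Hence
\[ \Pr(\fd\mid\fa)=\frac{I(x/N\fd;[\fd]^{-1})}{I(x;\Cc_1)}. \]
By Lemma \ref{lem:dedekind}, $N\fd\cdot\Pr(\fd\mid\fa)$ tends to $1$ uniformly for $N\fd\le\sqrt x$. It is also bounded uniformly in $\fd$, because $I(y;\Cc)\ll y$ for all $y>0$. Since $\log N\fd/\log x>1/2$ when $N\fd>\sqrt x$, we have, uniformly for all $\fd$,
\begin{equation}\label{eq:density}
\Pr(\fd\mid\fa)=\frac1{N\fd}\Big(1+o(1)+O\Big(\frac{\log N\fd}{\log x}\Big)\Big).
\end{equation}
Write $\log N\fd=\sum_{\fp\mid\fd}\log N\fp$ and $\fd=\fp\fb$. Using $w\ge0$ and \eqref{eq:cheb}, we get
\begin{equation}\label{eq:logweight}
\sum_{\fd\mid\fM}\frac{w(\fd)\log N\fd}{N\fd}
=\sum_{N\fp\le x}\frac{w(\fp)\log N\fp}{N\fp}\sum_{\fb\mid\fM\fp^{-1}}\frac{w(\fb)}{N\fb}
\ll\frac{\log x}{\sqrt L}\,Q.
\end{equation}
As the weights $w(\fd)$ are nonnegative, \eqref{eq:density} and \eqref{eq:logweight} show that \eqref{eq:expand} equals $(1+o(1))Q$.

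Finally, Lemma \ref{lem:mertens} and \eqref{eq:cheb} give
\begin{align*}
\log Q&=\sum_{N\fp\le x}\frac{w(\fp)}{N\fp}+O(L^{-1})=L\sum_iw_i+O(L^{-1/2})\\
&=\sqrt L\sum_it_i+\frac12\sum_it_i^2+O(L^{-1/2}).
\end{align*}
Multiplying \eqref{eq:expand} by $\exp(-\sqrt L\sum_it_i)$ yields the proposition.
\end{proof}

\section{Remarks on Theorem \ref{thm:main}}

\subsection{Centering at $\log_2|N(\alpha)|$}
By Lemma \ref{lem:dedekind}, $N\fa>\sqrt x$ with probability $1-o(1)$, and in that case $\log_2N\fa=\log_2x+O(1)$. Replacing $\log_2x$ by $\log_2N\fa$ therefore moves the mean by $O(L^{D-1})$ and multiplies the standard deviation by $1+o(1)$. So Theorem \ref{thm:main} also holds with $\log_2|N(\alpha)|$ in place of $\log_2x$, once the finitely many ideals of norm less than $3$ are omitted.

\subsection{The prime ideal theorem is not needed}\label{sec:input}
Lemma \ref{lem:mertens} already follows from the Dirichlet-type estimate
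\[ \sum_{\fp\in\Cc}(N\fp)^{-s}=\frac1h\log\frac1{s-1}+O(1)\qquad(1<s\le2), \]
which comes from the nonvanishing of the class group $L$-functions at $1$; see \cite[Chapter VIII, \S4]{Lang94}. Take $s=1+1/\log x$. This sum then differs from the one in Lemma \ref{lem:mertens} by at most
\[ \sum_{N\fp\le x}\frac{\log N\fp}{N\fp\cdot\log x}+\sum_{k\ge1}e^{-k}\sum_{x^k<N\fp\le x^{k+1}}\frac1{N\fp}, \]
which is $O(1)$ by \eqref{eq:cheb}.

\end{document}
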